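\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hid}{\mathcal{H}}
\newcommand{\Seq}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bs}{\boldsymbol}

\title{The fewest mixed currents for a fluctuation relation,\\ at any beat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The currents through a few monitored edges of a Markov network generally violate the fluctuation relation. Garilli, Harunari and Polettini restored it for $M$ edges by stopping after a fixed number of observable transitions and tracking $2M(M-1)$ additional mixed currents. We determine exactly how much of this information is needed. The answer is read off the biconnected components of the hidden graph. A component that is straddled by an observable edge, and that connects to the observable edges through $m$ of its states, requires $(m-1)(m-2)/2$ currents, and all other components require none. We construct these currents and prove a detailed fluctuation relation for them. Conversely, any linear family of total and mixed currents that contains the former and does not span ours violates the relation for almost all rates, even asymptotically and whichever clock is used. In particular, we classify the networks in which the observable currents obey the relation by themselves. They are precisely those in which effective and stalling affinities always agree.
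\end{abstract}

\section{Introduction}

Suppose that a system hops at random among finitely many states, and that a detector clicks whenever it crosses one of $M$ edges of its transition graph. Each click reports the edge $\nu$, called the kind, and the direction $\up_\nu$ or $\down_\nu$. From the list of clicks one obtains the total currents $c_\nu=n_{\up_\nu}-n_{\down_\nu}$, and one may ask whether they obey a fluctuation relation (FR)
\begin{equation}
\ln\frac{p(\bs c)}{p(-\bs c)}=\bs a\cdot\bs c
\label{eq:plain}
\end{equation}
for some affinities $\bs a$, at least up to boundary terms.

At fixed clock time the answer is positive for a complete set of currents, which leaves no cycle hidden \cite{schnakenberg,andrieux,transient}. For partial sets it is generally negative, and the known substitutes compare the system with an auxiliary dynamics \cite{shiraishi,marginal,effective}. Harunari, Garilli and Polettini \cite{beat} discovered that for $M=1$ it suffices to change the clock: Eq.~\eqref{eq:plain} holds if the experiment ends at the $n$-th click, that is, at the current's own beat.

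The extension to $M>1$ in Ref.~\cite{ghp} comes at a price. One must also record $2M(M-1)$ mixed currents, which count how often a click of one kind follows a click of another. Ref.~\cite{ghp} notes that these currents are linearly dependent, and that they can be dropped under a hidden equilibrium condition, which holds if the hidden cycles are absent or have zero affinity. It lists as open problems the general form of Kirchhoff's law for mixed currents and the relation of its affinities to the stalling affinities of Refs.~\cite{marginal,effective}. It gives no lower bound, so far fewer currents, or a better clock, might have sufficed. Here we find the exact price for every network with a connected hidden graph, and show that no clock lowers it.

The closest converse statements that we know concern a single current. Barato and Chetrite \cite{barato} gave cycle conditions for a symmetric large deviation function at clock time, and Ganeshan and Sinitsyn \cite{ganeshan} found topologies that enforce the symmetry. For the position of a walker on a periodic graph, Faggionato and Silvestri \cite{fs1,fs2} proved that the symmetry holds either for all rates or for a null set of rates, according to a property of the fundamental cell. Our dichotomy has the same form, but concerns joint statistics in transition space under general stopping rules. The topology of the hidden graph is also known to leave signatures in the waiting times between clicks \cite{harunari,vandermeer,maier}, which we do not use.

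Our strategy has two parts. The trans-transition probabilities factorize at the cut vertices of the hidden graph, which tells us what to count. For the converse, we show that an FR under any clock forces a symmetry of the weights of closed sequences of clicks. This symmetry can be continued analytically to a three-state limit, where it is decided by sequences of at most three clicks.

\subsection{Plan of the paper}

Section~\ref{sec:examples} previews the possible outcomes on three small networks, and section~\ref{sec:statement} states the results. Definitions are collected in section~\ref{sec:setup}. The FR is derived in sections~\ref{sec:FR} and~\ref{sec:idle}, its optimality in sections~\ref{sec:clock} and~\ref{sec:necessity}, and the connection with stalling in section~\ref{sec:stalling}. Section~\ref{sec:discussion} discusses scope and limitations. The technical steps are proved in the appendices.

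\section{Three experiments with two observable currents}
\label{sec:examples}

For $M=2$, Ref.~\cite{ghp} prescribes four mixed currents. We ask the experimenter instead to write down the source and the target state of each observed transition, in order of occurrence, and to count the net number $\zeta_{xy}$ of steps from $x$ to $y$ in this list.

The first network is the running example of Ref.~\cite{ghp}: the complete graph on four states, with the edges $1$--$2$ and $3$--$4$ observable. We will find that $c_1,c_2,\zeta_{23},\zeta_{24},\zeta_{34}$ obey an FR. Three additional currents are necessary, although only one cycle is hidden.

In the second network the hidden graph is a triangle, and $\up_1:1\to2$ and $\up_2:2\to3$ are separate channels parallel to two of its sides. Now $\zeta_{23}$ suffices. To see why it cannot be dropped, let $\Omega_{xy}$ and $w(\ell)$ be the hidden and the observable jump probabilities, and let $P(k_1,k_2)$ be the trans-transition matrix with counting fields for $c_1,c_2$. The part of $\det(I-P)$ that depends on the fields is proportional to
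\[
w(\up_1)(\Omega_{21}+\Omega_{23}\Omega_{31})e^{k_1}
+w(\up_2)(\Omega_{32}+\Omega_{31}\Omega_{12})e^{k_2}
+w(\up_1)w(\up_2)\Omega_{31}e^{k_1+k_2}
\]
plus the three reversed terms. These three pairs of exponentials have a common centre of symmetry only if
\[
(\Omega_{12}\Omega_{23}\Omega_{31}-\Omega_{13}\Omega_{32}\Omega_{21})(1-\Omega_{13}\Omega_{31})=0,
\]
that is, only if the hidden triangle is not driven. Section~\ref{sec:clock} explains why a change of clock cannot repair such a mismatch.

In the third network two hidden squares, $1$--$4$--$2$--$5$--$1$ and $2$--$6$--$3$--$7$--$2$, share the state $2$, and the observable edges are $1$--$2$ and $1$--$3$. Both squares may be driven arbitrarily far from equilibrium. Nevertheless $c_1$ and $c_2$ obey Eq.~\eqref{eq:plain} at their own beat, with no additional current. The price thus depends on how the hidden cycles are attached to the observable edges, and not on how many there are.

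\section{Statement of the main results}
\label{sec:statement}

Let $\G$ be the transition graph and $\Hid$ the hidden graph, obtained by deleting the observable edges. As in Ref.~\cite{ghp}, we assume that $\Hid$ is connected. An observable transition $\ell$ has source $\src(\ell)$, target $\tgt(\ell)$ and reverse $\bar\ell$. The ends of the observable edges are called \emph{terminals}.

A \emph{block} $B$ of $\Hid$ is a maximal connected subgraph that cannot be disconnected by removing one of its states. Deleting the edges of $B$ splits $\Hid$ into \emph{branches}, each containing exactly one state of $B$. We write $\pi_B(x)$ for the state of $B$ in the branch of $x$. The images of the terminals under $\pi_B$ are the \emph{gates} of $B$, and $m_B$ is their number. The block is \emph{active} if some observable edge has its two ends in different branches, and \emph{idle} otherwise.

Given a sequence $\Seq_n=(\ell^{(1)},\dots,\ell^{(n)})$, apply $\pi_B$ to the list $\src(\ell^{(1)}),\tgt(\ell^{(1)}),\dots,\src(\ell^{(n)}),\tgt(\ell^{(n)})$. The \emph{gate current} $\zeta^B_{xy}$ is the number of steps $x\to y$ minus the number of steps $y\to x$ in the result. In each block we choose a reference gate $o_B$ and order the other gates. The vector $\bs\zeta$ collects the $\zeta^B_{xy}$ with $B$ active and $x<y$ different from $o_B$. Its dimension is
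\begin{equation}
\N=\sum_{B\ \mathrm{active}}\frac{(m_B-1)(m_B-2)}{2}.
\label{eq:N}
\end{equation}

\paragraph{First result: the gate currents suffice.}
For all rates and all $n$, the joint distribution of the currents and of the first and last transitions $\ell,\ell'$ satisfies
\begin{equation}
\ln\frac{p_n(\bs c,\bs\zeta,\ell,\ell')}{p_n(-\bs c,-\bs\zeta,\bar\ell',\bar\ell)}
=\bs a\cdot\bs c+\bs F\cdot\bs\zeta+u(\bar\ell')-u(\ell)
\label{eq:FR}
\end{equation}
whenever $\ell$ and $\ell'$ lie in the same branch of every idle block with at least three gates. This proviso is empty if $\G$ has no cut vertex. The potential $u$ is given in Eq.~\eqref{eq:u}. The affinities can be measured from the trans-transition probabilities $p(\ell|\ell')$:
\begin{equation}
a_\nu=\ln\frac{p(\up_\nu|\up_\nu)}{p(\down_\nu|\down_\nu)},\qquad
F^B_{xy}=\ln\frac{p(\ell_x|\bar\ell_o)\,p(\ell_y|\bar\ell_x)\,p(\ell_o|\bar\ell_y)}
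{p(\ell_o|\bar\ell_x)\,p(\ell_x|\bar\ell_y)\,p(\ell_y|\bar\ell_o)},
\label{eq:aff}
\end{equation}
where $\ell_o,\ell_x,\ell_y$ are any observable transitions whose sources have gates $o_B,x,y$. In every network, $(\bs c,\bs\zeta)$ satisfies the asymptotic FR at its own beat, with no condition on $\ell,\ell'$.

\paragraph{Second result: nothing less suffices, at any beat.}
Let $V$ be a linear space of combinations of total and mixed currents, chosen independently of the rates and containing $c_1,\dots,c_M$. Suppose that some component of $\bs\zeta$ does not belong to $V$, even up to boundary terms. Then the rates for which $V$ satisfies an asymptotic FR under some stopping rule form a set of Lebesgue measure zero.

The stopping rules, defined in section~\ref{sec:rules}, include clock time, the own beat and first-passage times. Hence the span of $(\bs c,\bs\zeta)$ is the unique smallest family that works for all rates, and $\N$ is the exact number of additional currents required.

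\paragraph{Third result: the currents alone.}
If $\N=0$, meaning that every active block has two gates, then $\bs c$ alone satisfies the FR at its own beat, and every $a_\nu$ equals the stalling affinity. If $\N>0$, then for almost all rates $\bs c$ satisfies no FR under any stopping rule, and some $a_\nu$ differs from the stalling affinity.

\medskip
A single observable edge and a complete set both have $\N=0$, so Ref.~\cite{beat} and the complete case of Ref.~\cite{ghp} are recovered. If $\Hid$ has no cut vertex and there are $m$ terminals, then $\N=(m-1)(m-2)/2$. The networks of section~\ref{sec:examples} have $\N=3,1,0$.

\section{Setup}
\label{sec:setup}

\subsection{Dynamics in state space and in transition space}

The graph $\G=(X,E)$ is finite. It may have parallel edges, but no self-loops. Every edge can be crossed in both directions, and each transition $e$ has a rate $r(e)>0$. ``Almost all rates'' refers to Lebesgue measure on $(0,\infty)^{2|E|}$.

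Let $r(x)$ be the exit rate from $x$ and $w(e)=r(e)/r(\src(e))$ the jump probability. Let $\Omega_{xy}$ be the sum of $w$ over the hidden transitions from $x$ to $y$. The matrix $\Omega$ is irreducible and has spectral radius below one, so
\[
g(x,y)=[(I-\Omega)^{-1}]_{xy}
\]
is positive. It is the total weight of the hidden walks from $x$ to $y$. The observable transitions form a Markov chain \cite{beat,harunari}, with
\begin{equation}
p(\ell|\ell')=g(\tgt(\ell'),\src(\ell))\,w(\ell),\qquad
p(\Seq_n)=p_1(\ell^{(1)})\prod_{i=1}^{n-1}p(\ell^{(i+1)}|\ell^{(i)}).
\label{eq:path}
\end{equation}
We take $p_1>0$. The time reverse of $\Seq_n$ is $\bar\Seq_n=(\bar\ell^{(n)},\dots,\bar\ell^{(1)})$.

\subsection{Currents and Kirchhoff's law}
\label{sec:ports}

We use the symbol $\ell$ also for the end of the observable edge at which $\ell$ starts, and call this end a \emph{port}. There are $2M$ ports, and several may sit on the same state. A sequence defines the port walk
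\[
\ell^{(1)}\to\bar\ell^{(1)}\to\ell^{(2)}\to\bar\ell^{(2)}\to\dots\to\ell^{(n)}\to\bar\ell^{(n)},
\]
which alternates \emph{crossings} $\ell^{(i)}\to\bar\ell^{(i)}$ with hidden \emph{passages} $\bar\ell^{(i)}\to\ell^{(i+1)}$. A passage may start and end at the same port.

A \emph{form} is an antisymmetric function $\kappa(\alpha,\beta)$ of two ports, and a \emph{gradient} is a form $\phi(\beta)-\phi(\alpha)$. To $v=(\bs k,\kappa)$ we associate the current
\[
J_v=\bs k\cdot\bs c+\sum_{\text{steps }\alpha\to\beta}\kappa(\alpha,\beta).
\]
Let $n_{\ell\ell'}$ count the occurrences of $\ell$ right after $\ell'$. The currents $n_{\ell\ell'}-n_{\bar\ell'\bar\ell}$ of Ref.~\cite{ghp} are the net numbers of passages $\bar\ell'\to\ell$. The $J_v$ are therefore exactly the linear combinations of the total, loop and mixed currents of that work. As shown there, the loop currents ($\ell=\ell'$) are combinations of the others up to boundary terms.

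From now on, a \emph{cycle} $C$ is a sequence of $|C|$ observable transitions whose port walk is closed by a last passage back to $\ell^{(1)}$. This passage is included in $J_v(C)$. We write $\kappa[\alpha\beta\sigma]=\kappa(\alpha,\beta)+\kappa(\beta,\sigma)+\kappa(\sigma,\alpha)$. A form is a gradient if and only if all these triangle sums vanish.

On the cycle $(\up_\nu)$ we have $J_v=k_\nu$, and on $(\alpha,\bar\alpha,\beta,\bar\beta,\sigma,\bar\sigma)$ we have $J_v=\kappa[\alpha\beta\sigma]$. Hence $J_v$ vanishes on all cycles if and only if $\bs k=0$ and $\kappa$ is a gradient, in which case it is a boundary term. We identify currents that differ by such a term. Forms modulo gradients have dimension $\binom{2M-1}{2}$, so Kirchhoff's law leaves $(M-1)(2M-1)$ independent mixed currents.

A \emph{family} of currents is a space $V=\mathbb R^M\oplus W$, where $W$ is a linear space of forms modulo gradients. We fix representatives that depend linearly on their class. The \emph{charge} of a cycle is the linear functional $\chi_C:v\mapsto J_v(C)$ on $V$. It determines $\bs c(C)$, and it changes sign under time reversal.

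\subsection{Factorization over blocks}

We will repeatedly use the following fact.
\begin{itemize}
\item[$(\ast)$] A block $B'\neq B$ lies inside one branch of $B$, and $\pi_{B'}$ is constant on the union of the other branches.
\end{itemize}
Indeed, $B$ together with those branches is connected and contains no edge of $B'$.

If every hidden walk from $x$ to $y$ visits $z$, cutting at the first visit gives $g(x,y)=g(x,z)g(z,y)/g(z,z)$. Set $h(x,y)=g(x,y)/g(y,y)$ and $\theta(x,y)=\ln[g(x,y)/g(y,x)]$. Applying the identity at the successive cut vertices between $x$ and $y$ yields
\begin{equation}
h(x,y)=\prod_B h(\pi_Bx,\pi_By),\qquad
\theta(x,y)=\sum_B\theta(\pi_Bx,\pi_By).
\label{eq:factor}
\end{equation}
For gates $x,y$ of any block $B$, define
\[
F^B_{xy}=\theta(o_B,x)+\theta(x,y)+\theta(y,o_B).
\]
This is antisymmetric and vanishes if $x$ or $y$ is $o_B$. With $U(x)=\sum_B\theta(o_B,\pi_Bx)$, Eq.~\eqref{eq:factor} gives for any two terminals
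\begin{equation}
\theta(x,y)=U(y)-U(x)+\sum_B F^B_{\pi_Bx,\pi_By}.
\label{eq:theta}
\end{equation}

Take three ports with gates $o_B,x,y$ on $B$. By $(\ast)$ they have at most two distinct gates on any other block, so no other block contributes to their triangle sum. This has two consequences. First, the triangle sum of $\theta$ is $F^B_{xy}$, which with Eq.~\eqref{eq:path} proves the formula in Eq.~\eqref{eq:aff}. Second, the triangle sum is $1$ for the form defining $\zeta^B_{xy}$, and $0$ for the forms defining the other components of $\bs\zeta$. The $M+\N$ currents $(\bs c,\bs\zeta)$ are therefore independent modulo boundary terms.

\subsection{Stopping rules and generating functions}
\label{sec:rules}

Start the clock at the first observable transition. Let $Y_t$ be the pair formed by the present state and the last observable transition. It is an irreducible Markov jump process. Let $T(t)$ be $t$ plus the number of jumps, hidden or not, in $[0,t]$. A \emph{stopping rule} is a sequence of stopping times $\tau_n$ of $Y$ such that
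\begin{itemize}
\item[(i)] $T(\tau_n)\geq n$;
\item[(ii)] $\tau_n$ is almost surely finite, whatever positive rates are assigned to the jumps of $Y$.
\end{itemize}
Examples are the clock time $n$, the $n$-th observable transition, the $n$-th transition of a given kind, the $n$-th return to a state, and the first time at which $|c_1|=n$. A rule may use hidden information, and may be tailored to the rates.

Define
\[
\psi(v)=\limsup_{n\to\infty}\frac1n\ln\big\langle e^{J_v(\tau_n)}\big\rangle\in[-\infty,\infty].
\]
We say that $V$ satisfies an \emph{asymptotic FR} if there is $A\in V$ with $\psi(v)=\psi(-A-v)$ for all $v\in V$. This follows from any detailed relation whose right-hand side is $J_A$ up to a uniform error $o(n)$.

With $j(\up_\nu)=1$, $j(\down_\nu)=-1$ and $\nu$ the kind of $\ell$, the tilted trans-transition matrix is
\begin{equation}
P(v)_{\ell'\ell}=p(\ell|\ell')\,e^{I_v(\ell',\ell)},\qquad
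I_v(\ell',\ell)=k_\nu j(\ell)+\kappa(\bar\ell',\ell)+\kappa(\ell,\bar\ell).
\label{eq:tilt}
\end{equation}
Its entries are positive, and we denote its Perron root by $\rho(v)$. At the own beat, $\psi=\ln\rho$.

\section{Results}

\subsection{Fluctuation relation}
\label{sec:FR}

By Eq.~\eqref{eq:path}, $\ln[w(\ell)/w(\bar\ell)]=a_\nu j(\ell)+\theta(\src(\ell),\tgt(\ell))$ for $\ell$ of kind $\nu$. Comparing a sequence with its reverse, we get
\[
\ln\frac{p(\Seq_n)}{p(\bar\Seq_n)}
=\ln\frac{p_1(\ell^{(1)})\,w(\bar\ell^{(n)})}{w(\ell^{(1)})\,p_1(\bar\ell^{(n)})}
+\bs a\cdot\bs c+\sum_{\text{steps }\alpha\to\beta}\theta(\src(\alpha),\src(\beta)).
\]
We insert Eq.~\eqref{eq:theta}. The terms in $U$ telescope, and we are left with
\begin{equation}
\ln\frac{p(\Seq_n)}{p(\bar\Seq_n)}
=\bs a\cdot\bs c+\sum_B\bs F^B\cdot\bs\zeta^B+u(\bar\ell^{(n)})-u(\ell^{(1)}),
\label{eq:ratio}
\end{equation}
where the sum runs over all blocks, $\bs F^B\cdot\bs\zeta^B=\sum_{x<y}F^B_{xy}\zeta^B_{xy}$, and
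\begin{equation}
u(\ell)=U(\src(\ell))+\ln\frac{w(\ell)}{p_1(\ell)}.
\label{eq:u}
\end{equation}

Blocks with fewer than three gates do not contribute to the sum. If no idle block has three or more gates, summing over the sequences with given $\bs c,\bs\zeta,\ell,\ell'$ proves Eq.~\eqref{eq:FR}. In that case the preferred initial distribution
\begin{equation}
p_1^*(\ell)\propto w(\ell)\,e^{U(\src(\ell))}
\label{eq:pref}
\end{equation}
makes $u$ constant. We can then sum over $\ell,\ell'$ as well, and obtain at every $n$
\[
p_n(\bs c,\bs\zeta)=e^{\bs a\cdot\bs c+\bs F\cdot\bs\zeta}\,p_n(-\bs c,-\bs\zeta).
\]
This covers every $\G$ without cut vertices. Indeed, if $B$ is idle, the gate of a branch containing an observable edge is a cut vertex of $\G$.

\subsection{Idle blocks}
\label{sec:idle}

An idle block can contribute an extensive term to Eq.~\eqref{eq:ratio}. We remove it by reversing the motion on that block alone. Partial reversals of this kind are familiar for cycle currents at clock time \cite{fs2}.

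Let $B$ be idle, so that each observable transition lies within one of its branches. Suppose that the first and last transitions of $\Seq_n$ lie in the same branch. Cut $\Seq_n$ into maximal runs $S_0,\dots,S_m$ of transitions in a common branch, and put
\[
\Phi_B\Seq_n=S_0\,S_{m-1}\cdots S_1\,S_m ,
\]
keeping the order inside each run. For $m=0$ put $\Phi_B\Seq_n=\Seq_n$. The map $\Phi_B$ is an involution. It preserves the first transition, the last transition, and the number of occurrences of each transition.

Let $N^{B'}_{xy}$ count the passages that project to $x\to y$ on a block $B'$, with $x\neq y$. The map $\Phi_B$ exchanges $N^B_{xy}$ and $N^B_{yx}$, and we claim that it preserves $N^{B'}_{xy}$ for $B'\neq B$. Passages inside runs are untouched. By $(\ast)$, all branches of $B$ except one project to a single state $y_0$ of $B'$. A passage between runs therefore counts only if it enters or leaves a run in the exceptional branch. Its other end then projects to $y_0$, whichever run is adjacent. This proves the claim. Consequently $\Phi_B$ reverses $\bs\zeta^B$ and preserves $\bs c$ and all other gate currents.

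Equations~\eqref{eq:path} and~\eqref{eq:factor} give
\[
p(\Seq_n)=p_1(\ell^{(1)})\prod_{i=2}^n w(\ell^{(i)})\,g(\src(\ell^{(i)}),\src(\ell^{(i)}))
\prod_{B'}\prod_{x\neq y}h(x,y)^{N^{B'}_{xy}} .
\]
The projected walk on $B$ is closed, so along it the product of $h(x,y)/h(y,x)$ equals that of $e^{\theta(x,y)}$. Hence
\[
p(\Seq_n)=e^{\bs F^B\cdot\bs\zeta^B(\Seq_n)}\,p(\Phi_B\Seq_n).
\]

Apply $\Phi_B$ once for each idle block with at least three gates, and then reverse time. This is a bijection from the sequences with data $(\bs c,\bs\zeta,\ell,\ell')$ to those with data $(-\bs c,-\bs\zeta,\bar\ell',\bar\ell)$. Each $\Phi_B$ contributes $\bs F^B\cdot\bs\zeta^B$ to the logarithm of the probability ratio. The final reversal contributes the opposite amount through Eq.~\eqref{eq:ratio}, because $\bs\zeta^B$ has changed sign. The idle terms cancel, which proves Eq.~\eqref{eq:FR}.

Finally, let $V$ be the span of $(\bs c,\bs\zeta)$ and let $J_A=\bs a\cdot\bs c+\bs F\cdot\bs\zeta$. Equation~\eqref{eq:FR} always applies when $\ell'=\ell$. It shows that $[P(v)^{n-1}]_{\ell\ell}$ and $[P(-A-v)^{n-1}]_{\bar\ell\bar\ell}$ differ by a factor independent of $n$. Thus $\rho(v)=\rho(-A-v)$, which completes the proof of the first result.

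\subsection{A symmetry that no clock can change}
\label{sec:clock}

Now let $V$ be any family. The function $\psi$ depends on the stopping rule, but the region where it is negative does not. Appendix~\ref{app:stop} shows that, for every rule,
\begin{equation}
\{v\in V:\psi(v)<0\}=K:=\{v\in V:\rho(v)<1\}.
\label{eq:K}
\end{equation}
The proof is a martingale argument of the type used by Raghu and Neri for a single current \cite{raghu1,raghu2}. See also Ref.~\cite{budini} for the relation between different clocks. An asymptotic FR under any rule therefore implies $K=-A-K$.

Suppose that this holds and that $K$ is not empty. Let $D(v)=\det(I-P(v))$. Let $w(C)$ be the product of the trans-transition probabilities around a cycle $C$. For $v\in K$, expanding the logarithm in traces gives
\begin{equation}
-\ln D(v)=\sum_\chi Z(\chi)\,e^{\chi(v)},\qquad
Z(\chi)=\sum_{C:\,\chi_C=\chi}\frac{w(C)}{|C|}.
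\label{eq:loops}
\end{equation}
Different rotations of a cycle are counted separately, so that $w(C)/|C|$ is the usual loop measure \cite{lejan}.

Fix $v\in K$ and vary only $k_\nu$. This field enters one column of $P$ through $z=e^{k_\nu}$, and another through $1/z$. Thus $zD(v)$ is a polynomial of degree at most two in $z$, which is the fact behind the single-current FR \cite{beat}. The same is true of $zD(-A-v)$.

The values of $k_\nu$ that stay in $K$ form an open set. It is bounded, because $\rho\geq p(\ell|\ell)e^{k_\nu j(\ell)}$ for both $\ell$ of kind $\nu$. At the two ends of the interval containing $v$ we have $\rho(v)=1$, and by the symmetry of $K$ also $\rho(-A-v)=1$. The two polynomials are nonzero and share two distinct roots, so they are proportional. Hence $\ln D(v)-\ln D(-A-v)$ is locally independent of $k_\nu$ on $K$.

Differentiating Eq.~\eqref{eq:loops} twice with respect to $k_\nu$, we obtain
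\[
\sum_\chi c_\nu(\chi)^2Z(\chi)\,e^{\chi(v)}
=\sum_\chi c_\nu(\chi)^2Z(-\chi)\,e^{\chi(A)}e^{\chi(v)},\qquad v\in K.
\]
A positive measure is determined by its Laplace transform on an open set. Since $\nu$ was arbitrary, we conclude that
\begin{equation}
Z(\chi)=e^{\chi(A)}Z(-\chi)\qquad\text{for every cycle charge $\chi$ with }\bs c(\chi)\neq0 .
\label{eq:cycleFR}
\end{equation}

The unknown $A$ can be eliminated. Equation~\eqref{eq:cycleFR} holds for some $A\in V$ if and only if
\begin{equation}
\sum_i b_i\ln\frac{Z(\chi_i)}{Z(-\chi_i)}=0
\label{eq:linear}
\end{equation}
for every finite linear relation $\sum_i b_i\chi_i=0$ among these charges. In this form the condition survives limits and analytic continuation.

\subsection{Necessity of the gate currents}
\label{sec:necessity}

Assume that the rates for which $V$ satisfies an asymptotic FR, under some stopping rule, do not form a null set. We must show that $V$ contains $\bs\zeta$.

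The definitions of $g$, $P$, $K$ and $Z$ make sense for unnormalized positive weights $w(e)$, as long as $\Omega$ has spectral radius below one. Appendix~\ref{app:continuation} shows that, under our assumption, Eq.~\eqref{eq:linear} holds for \emph{all} such weights with $K\neq\emptyset$. We are thus free to choose convenient weights.

Call a partition of the states into $X_0,X_1,X_2$ \emph{triangular} if each part is connected in $\Hid$ and every two parts are joined by a hidden edge. Let $i(\alpha)\in\mathbb Z_3$ label the part containing the port $\alpha$. Define the form $\omega(\alpha,\beta)\in\{-1,0,1\}$ by
\[
\omega(\alpha,\beta)\equiv i(\beta)-i(\alpha)\pmod 3 .
\]
For a cycle $C$, let $d(C)$ be the number of passages that change part, and let $f(C)$ be the sum of $\omega$ over the passages.

We make the hidden motion inside each part fast, the motion between parts one-way, and the observable weights small. Appendix~\ref{app:limit} shows that in this limit Eq.~\eqref{eq:cycleFR} becomes
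\begin{equation}
\sum_{\substack{C\ \text{shortest}\\ \text{with charge }\chi}}2^{-3d(C)/2}\sinh\frac{\Delta(C)}2=0,
\qquad \Delta=f\ln2-J_A ,
\label{eq:short}
\end{equation}
for some $A\in V$ and all $\chi$ with $\bs c(\chi)\neq0$.

Suppose that some observable edge joins two different parts. Appendix~\ref{app:short} applies Eq.~\eqref{eq:short} to cycles of at most three transitions, and deduces that
\begin{equation}
\omega\in W \quad\text{modulo gradients}.
\label{eq:omega}
\end{equation}

Now let $B$ be an active block with at least three gates. Let $x_*\neq y_*$ be the gates of the two ends of some observable edge. Consider the triangular partitions of $B$ itself that separate $x_*$ from $y_*$. Each extends through $\pi_B$ to a triangular partition of $X$, to which Eq.~\eqref{eq:omega} applies.

Appendix~\ref{app:span} shows that the corresponding functions $\omega$, together with the gradients, span all antisymmetric functions of two states of $B$. In particular they span the function equal to $1$ on $(x,y)$, to $-1$ on $(y,x)$, and to zero elsewhere. Composing with $\pi_B$ shows that $\zeta^B_{xy}\in V$. This proves the second result.

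Only countably many families are spanned by currents with integer coefficients, and a countable union of null sets is null. So for almost all rates, fewer than $\N$ additional currents with integer coefficients never suffice, even if they are chosen with full knowledge of the rates. Some restriction of this kind is unavoidable, since the single real-valued current $\bs F\cdot\bs\zeta$, whose coefficients depend on the rates, trivially completes $\bs c$.

\subsection{Currents alone and stalling affinities}
\label{sec:stalling}

The statements about the FR in the third result are the special case $W=0$ of the first two results. It remains to treat the affinities.

Let $q$ be the stationary distribution of the dynamics with all observable edges removed. The stalling affinities \cite{marginal,effective} are
\[
a^{\rm st}_\nu=\ln\frac{r(\up_\nu)\,q(\src(\up_\nu))}{r(\down_\nu)\,q(\src(\down_\nu))}.
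\]
Let $\hat g(x,y)=g(x,y)/r(y)$ be the mean time spent in $y$, starting from $x$, before the next observable transition. Put $\hat\theta(x,y)=\ln[\hat g(x,y)/\hat g(y,x)]$. It differs from $\theta$ by a gradient, so it also satisfies Eq.~\eqref{eq:factor}, and
\begin{equation}
a_\nu=\ln\frac{r(\up_\nu)}{r(\down_\nu)}+\hat\theta(\tgt(\up_\nu),\src(\up_\nu)).
\label{eq:ahat}
\end{equation}

Consider a block with exactly two gates $x,y$. Watch the hidden dynamics only while it is in $x$ or $y$, and kill it at the first observable transition. This gives a killed two-state chain, whose rate $R_{xy}$ is the rate of hidden excursions from $x$ that reach $y$ before returning to $x$. Inverting its $2\times2$ generator gives $\hat g(x,y)/\hat g(y,x)=R_{xy}/R_{yx}$.

These excursions meet no terminal between their ends, so $R_{xy}$ and $R_{yx}$ do not depend on the observable rates. Setting those rates to zero gives $q(x)R_{xy}=q(y)R_{yx}$, and hence
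\[
\hat\theta(x,y)=\ln\frac{q(y)}{q(x)}.
\]
If $\N=0$, every block between the two ends of an observable edge has two gates. Summing over these blocks in Eq.~\eqref{eq:ahat} gives $a_\nu=a_\nu^{\rm st}$.

If no block at all has more than two gates, the same sum turns Eq.~\eqref{eq:pref} into $p_1^*(\ell)\propto r(\ell)\,q(\src(\ell))$. The preferred distribution is then proportional to the flux through $\ell$ at the moment when the observable edges are reconnected to a system that has relaxed without them.

If $\N>0$, then some gate current is not a boundary term. By Appendix~\ref{app:span}, there is a triangular partition with a terminal in each part and with an observable edge $\nu$ joining two parts, say $X_0$ and $X_1$. Equation~\eqref{eq:limitratio} shows that, for suitable hidden rates, the last term of Eq.~\eqref{eq:ahat} depends on the observable rates leaving $X_2$. The affinity $a^{\rm st}_\nu$ does not depend on them. So $\exp(a_\nu-a^{\rm st}_\nu)$ is a nonconstant rational function of the rates, and it equals one only on a null set. This completes the third result.

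\section{Discussion and conclusions}
\label{sec:discussion}

Counting observable transitions instead of seconds removes the need to monitor every hidden block that has only two gates, however many driven cycles it contains. An active block with three or more gates is a real obstruction, which no other clock removes. In this sense the own beat is an optimal clock, and Eq.~\eqref{eq:N} is the memory that remains necessary.

When no idle block has three or more gates, the reduction costs nothing thermodynamically. By Eq.~\eqref{eq:ratio}, $\bs a\cdot\bs c+\bs F\cdot\bs\zeta$ is then the logarithmic ratio for the full observed sequence, up to boundary terms. Its mean gives the same bound on the entropy production as the sequence of transitions \cite{harunari,vandermeer,ghp}. In the other direction, a violation of the asymptotic FR for the total currents at their own beat certifies an active hidden block with at least three gates, without any measurement of waiting times.

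The lower bound has a definite scope. It is generic in the rates, and special rates, such as those with hidden detailed balance, can require fewer currents. It concerns currents that remember one previous transition, as the mixed currents do. It also assumes bidirectional edges and a connected hidden graph. We do not know whether currents with longer memory can be fewer, nor how Eq.~\eqref{eq:N} changes when the observable edges disconnect the network.

\appendix

\section{Independence of the stopping rule}
\label{app:stop}

We prove Eq.~\eqref{eq:K}. Let $\Gamma(s)$ be the generator of $Y$, acting on functions, modified in three ways. Observable jumps are weighted by $e^{I_v}$, all jumps are weighted by $e^{-s}$, and $s$ is subtracted from the diagonal. Its Perron eigenvalue $\lambda(s)$ is continuous and decreases strictly from $+\infty$ to $-\infty$. It has a unique zero $s_v$, which has the sign of $\lambda(0)$.

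This is also the sign of $\rho(v)-1$. To see this, take $\phi>0$ with $P(v)\phi=\rho\phi$, and set
\[
b(x,\ell')=\sum_{\ell:\,\src(\ell)=x}w(\ell)\,e^{I_v(\ell',\ell)}\phi(\ell),\qquad
H(x,\ell')=\sum_y g(x,y)\,b(y,\ell').
\]
Then $H=\Omega H+b$ and $H(\tgt(\ell),\ell)=\rho\phi(\ell)$. It follows that
\[
[\Gamma(0)H](x,\ell')=r(x)\,(\rho-1)\,b(x,\ell').
\]
Since $H>0$ and $b\geq0$ is not identically zero, multiplying by the positive left Perron vector of $\Gamma(0)$ proves the claim.

Now let $\varphi>0$ satisfy $\Gamma(s_v)\varphi=0$. The quantity
\[
e^{J_v(t)-s_vT(t)}\,\varphi(Y_t),
\]
divided by its value at $t=0$, is the likelihood ratio of the Doob transform \cite{chetrite}. This is the jump process with rates $\Gamma(s_v)_{yy'}\varphi(y')/\varphi(y)$, which are positive on the same jumps as those of $Y$. By condition (ii), $\tau_n$ is almost surely finite under both processes, so the likelihood ratio at $\tau_n$ has mean one. Hence there is $c_0>0$, independent of $n$, such that
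\[
c_0^{-1}\leq\big\langle e^{J_v(\tau_n)-s_vT(\tau_n)}\big\rangle\leq c_0 .
\]
If $s_v<0$, condition (i) gives $\langle e^{J_v(\tau_n)}\rangle\leq c_0e^{s_vn}$, and so $\psi(v)<0$. If $s_v\geq0$, then $\langle e^{J_v(\tau_n)}\rangle\geq c_0^{-1}$, and so $\psi(v)\geq0$.

\section{Analytic continuation}
\label{app:continuation}

Let $\mathcal D$ be the set of positive weights for which $\Omega$ has spectral radius below one and $K\neq\emptyset$. It is open. It is also connected, because decreasing any weight keeps us in $\mathcal D$.

Each $Z(\chi)$ is a power series in the weights with nonnegative coefficients, and by Eq.~\eqref{eq:loops} it converges throughout $\mathcal D$. The left-hand sides of Eq.~\eqref{eq:linear} are therefore real analytic on $\mathcal D$. It suffices to show that they all vanish on a subset of positive measure.

By the matrix-tree theorem \cite{schnakenberg}, the stationary current through edge $1$ is a positive multiple of $r(\up_1)\mathcal T_+-r(\down_1)\mathcal T_-$. Here $\mathcal T_\pm>0$ are sums over rooted spanning trees that avoid this edge. The current is thus nonzero for almost all rates. For those rates $\rho(0)=1$ and $\partial_{k_1}\rho(0)\neq0$, so $K\neq\emptyset$ and section~\ref{sec:clock} applies.

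Let $\mathcal S$ be the manifold of normalized jump probabilities. The rates are smoothly parametrized by a point of $\mathcal S$ and the exit rates, and $K$ and $Z$ do not depend on the latter. Under the assumption of section~\ref{sec:necessity}, Eq.~\eqref{eq:linear} therefore holds on a subset of $\mathcal S$ of positive measure, on which the mean of $c_1$ is nonzero.

For $w$ in this subset, consider the weights
\[
w'(e)=w(e)\,\frac{\phi(\tgt(e))}{\phi(\src(e))}\,e^{k\,j_1(e)}.
\]
Here $\phi>0$ equals one at a fixed state, and $j_1$ is $\pm1$ on $\up_1,\down_1$ and zero otherwise. The function $\phi$ changes $\Omega$ and $P$ by diagonal similarities. The parameter $k$ translates $K$ and multiplies $Z(\chi)$ by $e^{kc_1(\chi)}$. So $w'$ lies in $\mathcal D$ and satisfies Eq.~\eqref{eq:linear}.

At $k=0$, the map $(w,\phi)\mapsto w'$, with $w\in\mathcal S$, is a diffeomorphism onto the hypersurface on which the matrix of all weights has Perron root one. Its inverse is given by the right Perron vector. The derivative of this root with respect to $k$ is the mean of $c_1$ per jump, which is nonzero. Thus $(w,\phi,k)\mapsto w'$ is a local diffeomorphism at the points considered. The weights $w'$ form a set of positive measure, as required.

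\section{The three-state limit}
\label{app:limit}

We derive Eq.~\eqref{eq:short}. Let $L$ be a matrix on $X$ with positive row sums, whose off-diagonal entries are negative on pairs adjacent in $\Hid$ and zero elsewhere. Choose hidden weights with $\Omega_{xy}=-L_{xy}/L_{xx}$, and observable weights $w(\ell)=\epsilon/L_{\src(\ell)\src(\ell)}$. For small $\epsilon$ these weights lie in $\mathcal D$, and
\[
w(C)=\epsilon^{|C|}\prod_{\text{passages }\alpha\to\beta}\gamma(\alpha,\beta),\qquad
\gamma(\alpha,\beta)=[L^{-1}]_{\src(\alpha)\src(\beta)} .
\]

Time reversal preserves the length of a cycle. As $\epsilon\to0$, the ratio $Z(\chi)/Z(-\chi)$ therefore tends to $Z_0(\chi)/Z_0(-\chi)$. Here $Z_0(\chi)$ is the sum of the products of $\gamma$ over the shortest cycles of charge $\chi$. So Eq.~\eqref{eq:linear} holds for $Z_0$. Since $Z_0$ is a polynomial in $\gamma$, the same is true for any positive limit of the matrices $\gamma$. Multiplying $\gamma$ by a constant does not affect the ratios.

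Given a triangular partition, take
\[
L=\eta^{-1}L_0+L_1+\eta L_2+\Lambda .
\]
The matrices $L_0$ and $L_2$ are the graph Laplacians of the hidden edges inside the parts and between the parts, respectively. The matrix $L_1$ is minus the generator of three hidden transitions of rate $1/2$, one from each $X_i$ to $X_{i+1}$. The matrix $\Lambda$ is diagonal and nonnegative, with total $\Lambda_i>0$ on $X_i$.

Let $Q$ be the $|X|\times3$ matrix whose columns are the indicators of the parts. The matrix $L_0$ is symmetric, and its kernel is the range of $Q$. Block inversion along this kernel and its orthogonal complement gives, as $\eta\to0$,
\begin{equation}
L^{-1}\to Q\,[Q^\top(L_1+\Lambda)Q]^{-1}Q^\top
=Q\,\big[\tfrac12(I-\Sigma)+\mathrm{diag}(\Lambda_i)\big]^{-1}Q^\top,
\label{eq:schur}
\end{equation}
where $\Sigma$ is the cyclic shift, $\Sigma_{i,i+1}=1$.

Choose $\Lambda=1/(2|X_i|)$ on $X_i$. The $3\times3$ inverse is then $\frac87(I+\Sigma/2+\Sigma^2/4)$. Up to a constant, the limit of $\gamma$ is $2^{-3|\omega|/2+\omega/2}$. A cycle and its reverse thus have weights $2^{-3d(C)/2\pm f(C)/2}$. Equation~\eqref{eq:linear} for $Z_0$ provides $A\in V$ with $Z_0(\chi)=e^{\chi(A)}Z_0(-\chi)$. Dividing by $e^{\chi(A)/2}$ gives Eq.~\eqref{eq:short}.

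For section~\ref{sec:stalling}, we instead read the off-diagonal entries of $-L$ as hidden rates, and let $\Lambda$ contain the observable exit rates. Then $L^{-1}=\hat g$, and Eq.~\eqref{eq:schur} gives
\begin{equation}
\frac{\hat g(x,y)}{\hat g(y,x)}\to1+2\Lambda_2\qquad\text{for }x\in X_0,\ y\in X_1 .
\label{eq:limitratio}
\end{equation}

\section{Cycles of at most three transitions}
\label{app:short}

We prove Eq.~\eqref{eq:omega}. Comparing short cycles is a standard device for matrices with equal principal minors \cite{loewy}. The difference here is that $V$ may fail to distinguish two cycles.

If some part contains no port, then $\omega$ is a gradient and there is nothing to prove. So assume that every part contains a port, which forces $M\geq2$, and that edge $1$ joins two different parts. The sum of $\omega$ over the crossings is a combination of total currents. Hence $\Delta$ is a current $J_{(\bs k',\delta)}$, where $\delta=\omega\ln2-\kappa_A$ and $\kappa_A\in W$ is the form of $A$. We must show that $\delta$ is a gradient. By subtracting a gradient, we may assume that $\delta(\up_1,\alpha)=0$ for all ports $\alpha$. We write $y(\alpha)=\delta(\alpha,\bar\alpha)$.

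\subsection{One and two transitions}

The cycle $(\ell)$ is the only shortest cycle with its value of $\bs c$. Equation~\eqref{eq:short} gives $\Delta(\ell)=0$, that is, $\bs k'=0$.

If $\ell,\ell'$ have different kinds, the shortest cycles with the value of $\bs c$ of $(\ell,\ell')$ are its two rotations. So $\Delta(\ell,\ell')=0$. Applied to the cycle $(\up_1,\alpha)$, this gives
\begin{equation}
\delta(\down_1,\alpha)=-y(\alpha)\qquad\text{for $\alpha$ not of kind $1$}.
\label{eq:two}
\end{equation}

\subsection{Pairs of cycles of length three}
\label{app:pair}

Let $C,C'$ be cycles of length three with the same $\bs c\neq0$ and with $\Delta(C)+\Delta(C')=0$. Suppose that the shortest cycles with charge $\chi_C$ are the three rotations of $C$ and, possibly, the three rotations of $C'$. We claim that
\begin{equation}
\Delta(C)=0\qquad\text{unless}\qquad\{f(C),f(C')\}=\{3,-3\}.
\label{eq:pair}
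\end{equation}

If $\chi_{C'}\neq\chi_C$, Eq.~\eqref{eq:short} gives $\Delta(C)=0$ at once. If the charges agree, then $J_A(C)=J_A(C')$, and we have
\[
\big(2^{-3d(C)/2}-2^{-3d(C')/2}\big)\sinh\frac{\Delta(C)}2=0,\qquad
2\Delta(C)=\big(f(C)-f(C')\big)\ln2 .
\]
So $\Delta(C)\neq0$ requires $d(C)=d(C')$ and $f(C)\neq f(C')$.

Since $f\equiv d\pmod2$, the difference $f(C)-f(C')$ is even. The sum of $\omega$ along a closed port walk is a multiple of three, and the crossings contribute equally to $C$ and $C'$. So the difference is also a multiple of three. It is therefore a nonzero multiple of six, and $|f|\leq3$ proves Eq.~\eqref{eq:pair}.

\subsection{At least three kinds}

Let $\ell,\alpha,\beta$ have three different kinds, with $\ell$ of kind $1$. Take $C=(\ell,\alpha,\beta)$ and $C'=(\ell,\beta,\alpha)$. Their rotations are the only shortest cycles with this value of $\bs c$. Together, $C$ and $C'$ have the same steps as the three cycles $(\ell,\alpha)$, $(\alpha,\beta)$ and $(\beta,\ell)$. Hence $\Delta(C)+\Delta(C')=0$, and Eq.~\eqref{eq:pair} applies.

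Suppose that $f(C)=3$ and $f(C')=-3$. The passages $\bar\ell\to\alpha$ and $\bar\beta\to\ell$ of $C$, and the passage $\bar\beta\to\alpha$ of $C'$, give
\[
i(\alpha)=i(\bar\ell)+1,\qquad i(\ell)=i(\bar\beta)+1,\qquad i(\alpha)=i(\bar\beta)-1 .
\]
These imply $i(\ell)=i(\bar\ell)$ in $\mathbb Z_3$, contrary to our choice of edge $1$. The opposite signs are excluded by exchanging $\alpha$ and $\beta$. So $\Delta(C)=0$.

Using Eq.~\eqref{eq:two}, the choices $\ell={\up_1}$ and $\ell={\down_1}$ give, respectively,
\[
\delta(\bar\alpha,\beta)+y(\beta)=0,\qquad \delta(\bar\alpha,\beta)+y(\alpha)=0 .
\]
Hence $y(\alpha)=y(\beta)$. Replacing $\beta$ by $\bar\beta$ gives $y(\alpha)=-y(\beta)$, so $y=0$. The last two equations and Eq.~\eqref{eq:two} then give $\delta=0$.

\subsection{Two kinds}

Put $y=y(\up_2)$. By Eq.~\eqref{eq:two},
\begin{equation}
\delta[\up_1\down_1\down_2]=\delta[\up_2\down_2\up_1]=y,\qquad
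\delta[\up_1\down_1\up_2]=\delta[\up_2\down_2\down_1]=-y ,
\label{eq:triangles}
\end{equation}
so it suffices to find one triangle with zero sum.

Two of the four ports lie in the same part. Choose a triangle containing both, so that $\omega$ sums to zero on it. Like every triangle, it can be written $[\ell\,\bar\ell\,\beta]$, with $\ell$ and $\beta$ of different kinds. If every form in $W$ sums to zero on it, then so does $\delta$, and we are done.

Otherwise take $C=(\ell,\beta,\bar\beta)$ and $C'=(\ell,\bar\beta,\beta)$. On these cycles a form $\kappa$ sums to $\kappa[\ell\,\bar\ell\,\beta]$ and $\kappa[\ell\,\bar\ell\,\bar\beta]$, respectively. By Eq.~\eqref{eq:triangles}, $\Delta(C)+\Delta(C')=0$.

Up to rotation, the only other cycles of length at most three with the same $\bs c$ are $(\ell)$ and $(\ell,\ell,\bar\ell)$. Every form sums to zero on these two, while some form in $W$ does not on $C$. Their charges therefore differ from $\chi_C$, and Eq.~\eqref{eq:pair} applies. The cycle $C$ contains the passage $\bar\beta\to\bar\beta$, so $|f(C)|\leq2$. We conclude that $\Delta(C)=\delta[\ell\,\bar\ell\,\beta]=0$.

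\section{Triangular partitions of a block}
\label{app:span}

Let $B$ be a $2$-connected graph, that is, a connected graph with at least three vertices and no cut vertex. Parallel edges are allowed. Let $x_*\neq y_*$ be two of its vertices. We show that the gradients, together with the functions $\omega$ of the triangular partitions separating $x_*$ from $y_*$, span all antisymmetric functions of two vertices.

Let $z$ be an antisymmetric function orthogonal to all of these. We prove that $z=0$, by induction on the number of edges. If $B$ has three vertices, the partition into singletons is triangular. Its $\omega$ and the gradients span the whole three-dimensional space, so $z=0$.

Suppose that $B$ has at least four vertices. If some edge can be deleted while preserving $2$-connectivity, we apply the induction hypothesis, because a triangular partition of the smaller graph is also one of $B$.

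Otherwise $B$ has no parallel edges, and contracting any edge $\{x,y\}$ preserves $2$-connectivity. This is a classical fact \cite{tutte}, with a short proof. A cut vertex of the contracted graph would have to be the merged vertex. Then $B-\{x,y\}$ would have at least two components, each adjacent to both $x$ and $y$. They would provide two internally disjoint paths from $x$ to $y$ avoiding the edge, which could therefore be deleted.

Contract an edge $\{x,y\}\neq\{x_*,y_*\}$. The gradients and the separating triangular partitions of the contracted graph lift to $B$. By induction, the function obtained from $z$ by merging $x$ and $y$ vanishes. In other words, the antisymmetric bilinear form
\[
(\phi,\phi')\mapsto\sum_{x',y'}z(x',y')\,\phi(x')\,\phi'(y')
\]
vanishes on the kernel of the functional $\partial_{xy}:\phi\mapsto\phi(x)-\phi(y)$. It is thus the exterior product of $\partial_{xy}$ with another functional. If $z\neq0$, then $z$ has rank two and its range contains $\partial_{xy}$.

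This holds for every edge other than $\{x_*,y_*\}$. These edges contain a spanning tree of $B$, which has at least three edges. Their functionals $\partial_{xy}$ are linearly independent and cannot all lie in a two-dimensional range. Hence $z=0$.

\end{document}
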